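# Growth Blockade and Its Autoresonant Breakdown in the Nonlinear Hatano-Nelson Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a ring, the asymmetric hopping of the Hatano-Nelson model amplifies waves exponentially. Simulations by Longhi showed that a Kerr nonlinearity can arrest this amplification, an effect named growth blockade and attributed to self-induced disorder. Here we prove that the blockade is typical but does not hold almost surely. For every ring size and asymmetry, the fraction of initial states whose intensity stays bounded forever tends to one at high intensity. Nevertheless, in a parameter range that includes the lattice of the original simulations, there is a set of initial states of infinite Lebesgue measure on which the intensity grows linearly for all time, at a rate that we give in closed form. In these states three dark sites divide the ring into three bright segments, which stay phase-locked while their common frequency diverges.

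## 1. Introduction

The Hatano-Nelson (HN) model [1] is the simplest lattice with nonreciprocal hopping. With open boundaries its eigenstates accumulate at one edge [2]. On a ring its spectrum is complex, and almost every excitation grows exponentially. Work on the model with a Kerr nonlinearity has addressed skin modes [3,4] and, more recently, wave packets in long clean or disordered chains [5,6].

The nonlinear ring was studied by Longhi [7], who found that its exact plane waves are modulationally unstable. In simulations with $N=12$ sites and imaginary gauge field $h=0.1$, he observed that the total intensity $P(t)$ stops growing once the instability develops. He called this *growth blockade*. His explanation, stated to be nonrigorous, is that the irregular intensity profile acts as a disordered potential which stops transport around the ring. To our knowledge it has remained open whether the blockade lasts forever, and whether it affects all states outside a set of measure zero.

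In this work we address both questions. Theorem 1 shows that most high-intensity states are blocked forever; it is a direct application of reversible Kolmogorov-Arnold-Moser (KAM) theory [8–11]. The main result, Theorem 2, shows that a set of states of infinite measure escapes the blockade, with $P(t)$ growing linearly. It covers $N=12$ and $h=0.1$ for both signs of the nonlinearity.

The escape combines two known ideas. One is autoresonance, in which an oscillator stays locked to a drive of increasing frequency [12]. The other is the transport of a current by phase-twisted multibreathers [13]. Here there is no external drive, since the current itself produces the frequency sweep. Unbounded solutions are known for lattices with on-site gain [14], where a single site can grow on its own. In the HN ring, growth requires a current through every bond. Our proof is related to KAM theory with decaying time dependence [15–17], but the perturbation here is neither Hamiltonian nor integrable in time, and we argue directly from conservation of phase-space volume.

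## 2. Growth blockade in the nonlinear Hatano-Nelson model

The model reads
$$
i\dot\psi_n=\kappa\left(e^{h}\psi_{n+1}+e^{-h}\psi_{n-1}\right)+\chi|\psi_n|^2\psi_n,\qquad \psi_{n+N}=\psi_n, \tag{1}
$$
with $N\ge3$, $h>0$, and $\kappa,\chi$ real and nonzero. The total intensity $P=\sum_{n=1}^N|\psi_n|^2$ obeys $|\dot P|\le4|\kappa|P\sinh h$, so solutions are global. The flow preserves Lebesgue measure on $\mathbb C^N$, because the hopping matrix is traceless and the Kerr term is Hamiltonian.

Measure time in units of $1/|\kappa|$ and intensity in units of $|\kappa/\chi|$, and conjugate Eq. (1) if $\chi<0$. Then $\chi=1$, and $\kappa$ becomes $\sigma=\operatorname{sign}(\kappa\chi)$. All proofs use these units. For even $N$, the substitution $\psi_n\to(-1)^n\psi_n$ reverses $\sigma$. We write
$$
r=e^{2h},\qquad w_n=r^n,\qquad \psi_n=\sqrt{I_n}\,e^{-i\varphi_n},
$$
so that
$$
\begin{aligned}
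\dot I_n&=2\sigma\sum_\pm e^{\pm h}\sqrt{I_nI_{n\pm1}}\,\sin(\varphi_n-\varphi_{n\pm1}),\\
\dot\varphi_n&=I_n+\sigma\sum_\pm e^{\pm h}\sqrt{I_{n\pm1}/I_n}\,\cos(\varphi_n-\varphi_{n\pm1}).
\end{aligned}\tag{2}
$$

We use the following classical result.

**Reversible KAM theorem** [8–11]. *Let $D\subset\mathbb R^d$ be a closed box and $T$ an invertible real matrix. Consider*
$$
\dot\alpha=\nu+T\mathcal I+f_1(\alpha,\mathcal I),\qquad \dot{\mathcal I}=f_2(\alpha,\mathcal I),
$$
*where $f_1$ is even in $\alpha$, $f_2$ is odd in $\alpha$, and both are real analytic on a fixed complex neighborhood of $\mathbb T^d\times D$. As their supremum there tends to zero, uniformly in $\nu\in\mathbb R^d$, all of $\mathbb T^d\times D$ except a set of measure $o(1)$ is filled by invariant tori. Each is $o(1)$-close to a torus $\mathcal I=\mathrm{const}$. Near each there are smooth coordinates $(\beta,y)$ in which the reflection $\alpha\to-\alpha$ reads $\beta\to-\beta$ and*
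$$
\dot\beta=\Omega+O(|y|),\qquad \dot y=O(|y|^2),\tag{3}
$$
*with $\Omega$ Diophantine.*

We call these KAM tori.

**Theorem 1 (typical blockade).** *Fix $N,h,\kappa,\chi$ and $\delta>0$. The fraction of the ball $\{P\le P_0\}$ occupied by initial states whose solution is quasiperiodic and satisfies $|P(t)/P(0)-1|<\delta$ for all $t$ tends to one as $P_0\to\infty$.*

*Proof.* Set $\mathcal I=I/P_0$ and $\tau=P_0t$. Equation (2) becomes $d\varphi/d\tau=\mathcal I+O(P_0^{-1})$, $d\mathcal I/d\tau=O(P_0^{-1})$. The perturbations have the required parities and are analytic where all $\mathcal I_n>0$. Lebesgue measure is proportional to $d\mathcal I\,d\varphi$. Up to a set of arbitrarily small measure, the simplex $\{\mathcal I_n>0,\ \sum\mathcal I_n<1\}$ is a finite union of closed boxes. Apply the KAM theorem on each box. ∎

The next statement quantifies the effect of self-induced detuning on an arbitrary solution.

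**Proposition 1.** *Suppose that one fixed bond satisfies $|I_{n+1}-I_n|\ge\delta P>0$ throughout $[0,t]$. Then $P(t)\le C\,[P(0)+1+t]$, where $C$ depends only on $\delta$ and the lattice parameters.*

*Proof.* Take the bond to be $(N,1)$. Put $\Delta=I_1-I_N$, $\Gamma=\bar\psi_N\psi_1$ and $\mathcal P=\sum_{n=1}^Nw_nI_n$. All other bonds cancel in $\dot{\mathcal P}$, leaving
$$
\dot{\mathcal P}=2\sigma e^h(r^N-1)\operatorname{Im}\Gamma .
$$
Moreover $\dot\Gamma=-i\Delta\Gamma+O(P)$, $\dot\Delta=O(P)$ and $|\Gamma|\le P$. Hence $\operatorname{Im}\Gamma=\frac{d}{dt}(\operatorname{Re}\Gamma/\Delta)+O(1)$, with $|\Gamma/\Delta|\le1/\delta$. Integrate, and use $P\le\mathcal P\le r^NP$. ∎

A persistent detuning therefore rules out exponential growth. We now show that the remaining linear growth does occur on a set of positive measure.

## 3. Autoresonant breakdown of the growth blockade

For $N\ge7$ define
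$$
\gamma=\frac{r^{N-1}-r^5}{r^N-1},\qquad \ell_j=1+\gamma\,r^{2-2j}\quad(j=1,2,3).\tag{4}
$$
The $\ell_j$ are the sides of an acute triangle (Appendix B). Let $R$ be its circumradius, and set
$$
V_*=\frac{2(N-3)\,\kappa^2\sinh 2h}{|\chi|\,R}.\tag{5}
$$

**Theorem 2 (breakdown of the blockade).** *Let $N\ge7$, and suppose that $N$ is even or $\kappa\chi<0$. There are a threshold $h_N>0.14$ and a finite set $\mathcal E_N$, containing no algebraic number, with the following property. For every $h\in(0,h_N)\setminus\mathcal E_N$ and every $\delta\in(0,1/4)$, there is a set of initial states of infinite Lebesgue measure on which*
$$
P(t)=Vt+O(t^{3/4})\quad(t\to+\infty),\qquad |V/V_*-1|\le\delta,
$$
*where $V$ depends on the initial state. Along these solutions three sites stay bounded, and each other site has intensity $P/(N-3)+O(t^{1/4})$.*

In particular, the theorem applies to every rational $h\in(0,0.14]$. For the parameters of Ref. [7] ($N=12$, $h=0.1$, $\kappa=1$, $\chi=\pm1$), Eq. (5) gives $V_*\simeq4.3$. For small $h$ it gives $V_*\simeq2\sqrt3\,Nh\kappa^2/|\chi|$. By Theorems 1 and 2, a random initial state with an everywhere positive density has a positive probability of permanent blockade and a positive probability of unbounded growth.

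**The mechanism.** Under the hypotheses we may take $\sigma=-1$. Put $k=N-5\ge2$ and arrange the ring as
$$
\underbrace{\bullet\,\cdots\,\bullet}_{1,\dots,k}\;\;\circ\;\;\underset{A}{\bullet}\;\;\circ\;\;\underset{B}{\bullet}\;\;\circ
$$
The bright sites ($\bullet$) have intensities close to a large value $\Lambda$. They form a cluster $1,\dots,k$ with nearly uniform phase $\Phi$, and two isolated sites $A=k+2$ and $B=k+4$. The dark sites ($\circ$) are $c=k+1,\,k+3,\,N$.

We first derive the motion at leading order; Lemma 1 below justifies the result. The forced response of a dark site is $\psi_c\simeq-(e^h\psi_{c+1}+e^{-h}\psi_{c-1})/\Lambda$. If $\varphi_{c+1}-\varphi_{c-1}=\pi+\vartheta$, it contributes $2r\sin\vartheta$ to $\dot I_{c-1}$ and $-2r^{-1}\sin\vartheta$ to $\dot I_{c+1}$. These contributions do not depend on $\Lambda$: the tunneling amplitude falls as $1/\Lambda$, but the intensity feeding it rises as $\Lambda$.

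Set $x=(\varphi_A-\Phi-\pi,\ \varphi_B-\Phi)$. The three angles $\vartheta$ are then
$$
\vartheta_1=x_1,\qquad\vartheta_2=x_2-x_1,\qquad\vartheta_3=\pi-x_2 .
$$
Write $s_j=\sin\vartheta_j$ and $M=w_1+\dots+w_k$. The bonds inside the cluster conserve $\sum_{n=1}^kw_nI_n\simeq M\Lambda$. Using $\dot\varphi_n\simeq I_n$, we obtain $\dot\Lambda=g(x)$ and $\ddot x=F(x)$, where
$$
g=\frac2M\left(r^{k+1}s_1-s_3\right),\qquad
F=\begin{pmatrix}2(rs_2-s_1/r)-g\\ 2(rs_3-s_2/r)-g\end{pmatrix}.\tag{6}
$$
Substitution of Eq. (4) gives
$$
r\ell_2-\ell_1/r=r\ell_3-\ell_2/r=(r^{k+1}\ell_1-\ell_3)/M=r-1/r .
$$
The $\vartheta_j$ sum to $\pi$, so we may choose them to be the angles of the triangle (4). Call this point $x_*$. The law of sines gives $s_j=\ell_j/2R$, and hence
$$
F(x_*)=0,\qquad g(x_*)=v_*\equiv\frac{2\sinh2h}{R}>0 .
$$
This is a phase-locked state whose intensity rises at a constant rate.

**Two lemmas.** The following results are proved in Appendices A and B. In both, "non-exceptional" means outside a finite set that depends on $N$ and contains no algebraic number.

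**Lemma 1.** *For non-exceptional $h>0$ there are coordinates*
$$
(\Lambda,\Phi,x,p,\xi,\eta,z)\in\mathbb R\times\mathbb T\times\mathbb T^2\times\mathbb R^2\times\mathbb R^{k-1}\times\mathbb R^{k-1}\times\mathbb C^3,
$$
*defined for $(p,\xi,\eta,z)$ in any prescribed bounded set and $\Lambda$ large, with the following properties. Put $\varepsilon=\Lambda^{-1/4}$ and $J_m=(\xi_m^2+\eta_m^2)/2$, and let $\mathcal J$ be the vector of all $J_m$ and $|z_c|^2$. Then Eq. (1) implies*
$$
\begin{aligned}
\dot x&=p+O(\varepsilon^5), & \dot p&=F(x)+F_\mu(x)+O(\varepsilon^5),\\
\dot{\mathcal J}&=O(\varepsilon^5), & \dot\Lambda&=g(x)+O(\varepsilon).
\end{aligned}\tag{7}
$$
*Here $F_\mu$ is a trigonometric polynomial of fixed degree. Its coefficient vector $\mu$ is a polynomial in $(\varepsilon,\mathcal J)$ that vanishes at $\varepsilon=0$. In these coordinates Lebesgue measure has a density bounded above and below by positive constants. Bright sites have intensity $\Lambda+O(\Lambda^{1/4})$, and dark sites have intensity $O(1)$.*

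Since $\varepsilon\sim t^{-1/4}$, corrections up to order $\varepsilon^4$ are not integrable in time, and a velocity-dependent force of that size could unlock the phases. The lemma excludes such forces.

**Lemma 2.** *There is $h_N>0.14$ such that, for non-exceptional $h\in(0,h_N)$, every neighborhood of $(x_*,0)$ contains a set of positive measure filled by KAM tori of $\dot x=p$, $\dot p=F(x)$. The reflection associated with these tori is $p\to-p$.*

**Proof of Theorem 2.** Choose a closed ball $\mathcal B$ around $(x_*,0)$ on which $|g-v_*|\le\delta v_*$. Consider the closed tube
$$
\mathcal U=\{\Lambda\ge\Lambda_0,\ (x,p)\in\mathcal B,\ |\mathcal J|\le2\}.
$$
For large $\Lambda_0$ we have $v_*/2\le\dot\Lambda\le2v_*$ in $\mathcal U$. Consequently $\mu=O(\varepsilon)$ and $\dot\mu=O(\varepsilon^5)$ there, and along any orbit segment in $\mathcal U$,
$$
\int_{t_1}^{t_2}\varepsilon^5\,dt\le\frac8{v_*}\,\varepsilon(t_1).\tag{8}
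$$

*(i) Approximate integrals.* Fix a KAM torus $\mathcal T$ in the interior of $\mathcal B$, with coordinates as in Eq. (3). For constant $\mu$, the system $\dot x=p$, $\dot p=F+F_\mu$ is still reversible under $p\to-p$. Thus $\dot\beta=\Omega+O(|y|+|\mu|)$ is even in $\beta$, and $\dot y=O(|y|^2+|\mu|)$ is odd.

Give $y$ weight 1 and $\mu$ weight 2 in Taylor expansions. Differentiation along this system is $\Omega\cdot\partial_\beta$ plus terms that raise the weight. It maps even functions of $\beta$ to odd ones, which have zero mean. Since $\Omega$ is Diophantine, the lowest-weight term in the derivative of an even function can be cancelled by adding a smooth even term of the same weight. Starting from $y$ and repeating this through weight 9, we obtain a function
$$
\hat y(\beta,y,\mu)=y+O(|y|^2+|\mu|)
$$
whose derivative is $O(|y|^{10}+|\mu|^5)$. Along solutions of the full system (7), it follows that
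$$
d\hat y/dt=O(|y|^{10}+\varepsilon^5).\tag{9}
$$

*(ii) Backward evolution.* Take any $L>\Lambda_0$ and any point with
$$
\Lambda=L,\qquad (x,p)\in\mathcal T,\qquad |\mathcal J|\le1.\tag{10}
$$
Follow its orbit backward in time. As long as $|y|\le\varepsilon^{1/2}$ and $|\mathcal J|\le2$, Eqs. (7)–(9) give $|\hat y|\le C\varepsilon$. Hence $|y|\le C\varepsilon$, and also $|\mathcal J|\le1+C\varepsilon$. The constants denoted by $C$ depend on $\mathcal T$, but not on $L$ or $\Lambda_0$. For large $\Lambda_0$ these bounds strictly improve the assumed ones. The orbit therefore stays in $\mathcal U$ down to the level $\Lambda=\Lambda_0$.

Let $v$ be the mean of $g$ on $\mathcal T$, and solve $\Omega\cdot\partial_\beta G=g|_{\mathcal T}-v$. Along the orbit, $\frac d{dt}[\Lambda-G(\beta)]=v+O(\varepsilon)$. Measuring time from the level $\Lambda_0$, we find
$$
|\Lambda(t)-\Lambda_0-vt|\le C(1+t)^{3/4}\tag{11}
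$$
until $\Lambda$ reaches $L$.

For each torus, these conclusions hold with $\Lambda_0=C=j$ for all large integers $j$. By Lemma 2 and countable subadditivity, a single $j$ works for a union $\mathcal K$ of tori with positive outer measure. Fix this $j$.

*(iii) Conservation of flux.* The flow preserves volume, so the passage from one level of $\Lambda$ to another preserves the volume flux. In $\mathcal U$ the flux density is bounded below, by Lemma 1 and $\dot\Lambda\ge v_*/2$. The points (10) with $(x,p)\in\mathcal K$ therefore have outer flux at least some $c_0>0$, independent of $L$.

Let $E_L$ be the set of points on the level $\Lambda_0$ whose forward orbit, until it reaches the level $L$, stays in $\mathcal U$ and satisfies Eq. (11) for some $v$ with $|v-v_*|\le\delta v_*$. This set is compact and decreases with $L$. By (ii), its flux is at least $c_0$. Hence $E=\bigcap_LE_L$ has flux at least $c_0$.

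For a point of $E$, the admissible values of $v$ form nested nonempty compact sets, so one $v$ satisfies Eq. (11) for all $t\ge0$. Each forward orbit meets the level $\Lambda_0$ only once. The volume swept by $E$ in time $t$ is thus at least $c_0t$, and the union of the forward orbits has infinite measure. Finally, $P=(N-3)\Lambda+O(\Lambda^{1/4})$ by Lemma 1. Restoring units gives Eq. (5). ∎

## 4. Conclusion

Growth blockade in the nonlinear HN ring is permanent for most high-intensity states, yet it fails on a set of infinite measure. Persistent self-induced detuning reduces the growth from exponential to at most linear. The solutions of Theorem 2 eventually satisfy the hypothesis of Proposition 1, so this bound is sharp. The analogy with static disorder breaks down because the barriers and the wave crossing them grow together, which leaves a finite tunneling current.

Theorem 2 does not cover $N\le6$, odd rings with $\kappa\chi>0$, or $h\ge h_N$. We do not claim that the escaping set is open, and we do not determine the ultimate fate of the particular noisy plane waves simulated in Ref. [7]. Whether faster growth can occur with positive probability also remains open.

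## Appendix A: Normal form at high intensity

Here we prove Lemma 1.

### A.1 Local Hamiltonian structure

An open HN chain is Hamiltonian after an imaginary gauge transformation (see, e.g., Ref. [7]). We use this fact locally. Unroll the ring onto $\mathbb Z$ and define
$$
\{f,f'\}=-i\sum_nw_n^{-1}\left(\partial_{\psi_n}f\,\partial_{\bar\psi_n}f'-\partial_{\bar\psi_n}f\,\partial_{\psi_n}f'\right).
$$
Equation (1) is then $\dot\psi_n=\{\psi_n,H\}$, with
$$
H=\sum_{n\in\mathbb Z}w_n\left[\tfrac12|\psi_n|^4-2e^h\operatorname{Re}(\bar\psi_n\psi_{n+1})\right].
$$
Equivalently, $w_n\dot\varphi_n=\partial H/\partial I_n$ and $w_n\dot I_n=-\partial H/\partial\varphi_n$.

We work with formal sums of finite-range terms that are multiplied by $r^N$ under a shift by $N$ sites. Such sums are closed under the bracket. The vector field of each is $N$-periodic, so it defines an ordinary vector field on the ring. By the Jacobi identity, the time-one flow of such a sum $S$ transforms the field of $H$ into that of the Lie series $H+DH+\frac12D^2H+\cdots$, where $D=\{\cdot,S\}$. We use only finite Taylor expansions of this identity between vector fields on the ring, with integral remainder.

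### A.2 Elimination of the coupling to dark sites

Write $z_c$ for the dark amplitudes, assumed bounded. The bright intensities lie in a narrow cone where their ratios are close to 1. A function has *degree* $d$ if it is homogeneous of degree $d$ in the bright intensities. All components of its vector field in the variables $(I,\varphi,z)$ are then $O(\Lambda^d)$.

Split $H=H_2+H_1+H_{1/2}+H_0$ by degree. These terms are, in order, the bright Kerr terms, the cluster bonds, the bright–dark bonds and the dark Kerr terms. Define
$$
f_c=-(e^h\psi_{c+1}+e^{-h}\psi_{c-1}),\qquad
\tilde f_c=-(e^h/\bar\psi_{c+1}+e^{-h}/\bar\psi_{c-1}).
$$
Then $H_{1/2}=\sum_cw_c(\bar z_cf_c+\mathrm{c.c.})$ and $\{\tilde f_c,H_2\}=-if_c$. The generator
$$
S=\sum_cw_c\,(i\bar z_c\tilde f_c+\mathrm{c.c.})
$$
has degree $-1/2$ and satisfies $DH_2=-H_{1/2}$.

Write $D=D_d+D_b$ for the dark and bright parts of the bracket. They lower the degree by $1/2$ and $3/2$, respectively. Since $D_dH_1=D_bH_0=D_d^2H_{1/2}=0$, the transformed Hamiltonian is $H_2+H_1+H_0$ plus the terms
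$$
\begin{aligned}
\text{degree }0:&\quad W=\tfrac12D_dH_{1/2},\\
\text{degree }-\tfrac12:&\quad D_bH_1+D_dH_0,\\
\text{degree }-1:&\quad\tfrac12\left(D_dD_bH_1+D_d^2H_0+D_bH_{1/2}\right),
\end{aligned}
$$
and terms of degree at most $-3/2$. Because $Dz_c=\tilde f_c$, we have, up to constants,
$$
W=\sum_cw_c\left(\sqrt{I_{c+1}/I_{c-1}}+\sqrt{I_{c-1}/I_{c+1}}\right)\cos(\varphi_{c+1}-\varphi_{c-1}).\tag{A1}
$$

Call a monomial *neutral* if it has equal degrees in $z$ and $\bar z$. By global phase invariance, a non-neutral monomial carries a factor $e^{i\mathbf m\cdot\varphi}$ with $\sum_nm_n\ne0$. The bracket with $H_2$ multiplies it by $i\,\mathbf m\cdot I$, which is of size $\Lambda$ in a narrow enough cone. A second generator, with terms of degrees $-3/2$ and $-2$, therefore removes the non-neutral terms of degrees $-1/2$ and $-1$. Its other contributions have degree at most $-3/2$.

The terms of degree $-1/2$ are odd in $(z,\bar z)$, so none survives. At degree $-1$:

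- $D_dD_bH_1$ does not contain $z$.
- The neutral part of $D_d^2H_0$ is a sum of multiples of $|z_c|^2|\tilde f_c|^2$.
- The neutral part of $D_bH_{1/2}$ vanishes. Its coefficients are brackets of $f_c$ with the conjugate of $\tilde f_{c'}$, or conjugates of such brackets, and both functions are holomorphic in $\psi$.

The surviving term $H_{-1}$ thus depends on $z$ only through the $|z_c|^2$.

Both transformations are $O(\Lambda^{-1/2})$-close to the identity in $C^1$, in the variables $(I,\varphi,z)$. The new vector field is that of $H_2+H_1+H_0+W+H_{-1}$, with an error $O(\Lambda^{-3/2})=O(\varepsilon^6)$. In particular, $d|z_c|^2/dt=O(\varepsilon^6)$.

### A.3 Coordinates in the cluster

For $1\le n\le k$ let $c_n=e^h\mathbf 1_{n<k}+e^{-h}\mathbf 1_{n>1}$. Up to a constant, the cluster part of $H_2+H_1$ is
$$
\tfrac12\sum_{n=1}^kw_n(I_n-c_n)^2+e^h\sum_{n=1}^{k-1}w_n|\psi_{n+1}-\psi_n|^2.\tag{A2}
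$$
Diagonalize the form $e^h\sum_{n<k}w_n(\varphi_{n+1}-\varphi_n)^2$ relative to $\sum_{n\le k}w_n\varphi_n^2$. The constant vector has eigenvalue zero. On the differences $\varphi_{n+1}-\varphi_n$, the associated operator is tridiagonal Toeplitz, with diagonal $2\cosh h$ and off-diagonals $-e^{\pm h}$. The other eigenvalues are therefore $\omega_m^2/2$, where
$$
\omega_m=2\sqrt{\cosh h-\cos(\pi m/k)},\qquad m=1,\dots,k-1 .
$$
With corresponding orthonormal eigenvectors $e_m$, set
$$
I_n=c_n+\Lambda+\varepsilon^{-1}\sum_m\omega_m^{1/2}\eta_me_m(n),\qquad
\varphi_n=\Phi-\frac{\xi\cdot\eta}{4M\Lambda}+\varepsilon\sum_m\omega_m^{-1/2}\xi_me_m(n).
$$
These coordinates are canonical: $\sum_nw_n\,dI_n\wedge d\varphi_n=M\,d\Lambda\wedge d\Phi+d\eta\wedge d\xi$. Define $x$ as in Section 3, put $u=(I_A-\Lambda,\,I_B-\Lambda)$, and keep $u,\xi,\eta$ bounded.

Bright intensities now differ by $O(\varepsilon^{-1})$. Replacing the parenthesis in Eq. (A1) by 2 therefore changes $\dot I_n$ and $\dot\varphi_n$ by $O(\varepsilon^6)$. Any error of this size is $O(\varepsilon^5)$ in the new coordinates. Up to such errors, the field on the bright sites is a sum of three parts.

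*(a)* The first is the Hamiltonian field of the open chain $B$–cluster–$A$, with $B$ placed at site $-1$. Thus $w_B=r^{-1}$ and $w_A=r^{k+2}$. Its Hamiltonian is Eq. (A2) plus
$$
\tfrac12(w_AI_A^2+w_BI_B^2)+2\cos(\varphi_1-\varphi_B)+2r^{k+1}\cos(\varphi_A-\varphi_k).
$$
Expansion in $\varepsilon$ gives
$$
K+\varepsilon^{-2}\omega\cdot J+\sum_{l=0}^4\varepsilon^lG_l(x,\xi,\eta)+O(\varepsilon^5),\qquad K=\tfrac12(M\Lambda^2+w_AI_A^2+w_BI_B^2).
$$
The $G_l$ are polynomials in $(\xi,\eta)$ and trigonometric polynomials in $x$. Moreover, $G_0$ is the sum of a quartic polynomial in $\xi$ alone and $U_0(x)=2\cos x_2-2r^{k+1}\cos x_1$.

*(b)* The second is the link that closes the ring:
$$
\dot I_A=-2r\sin(\varphi_B-\varphi_A),\qquad \dot I_B=2r^{-1}\sin(\varphi_B-\varphi_A).
$$

*(c)* The third is the field of $H_{-1}$. Up to $O(\varepsilon^5)$, it contributes only to $\dot\Lambda$ and $\dot u$. The contribution is $\varepsilon^4$ times a trigonometric polynomial in $x$, with coefficients polynomial in the $|z_c|^2$.

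### A.4 Averaging over the cluster oscillations

A function has *order* $l$ if it is $\varepsilon^l$ times an analytic function of $(\varepsilon,x,u,\xi,\eta)$. On such functions,
$$
\partial_\Lambda=-\partial_{u_1}-\partial_{u_2}-\tfrac14\varepsilon^5\partial_\varepsilon,\qquad \{\cdot,K\}=u\cdot\partial_x .
$$
Hence orders add under the bracket of the open chain, and the bracket with $K$ preserves the order.

For $l=0,\dots,4$ in turn, let $G_l$ denote the current coefficient of $\varepsilon^l$. Let $\langle G_l\rangle$ be its average over the phases of the oscillators $(\xi_m,\eta_m)$. Solve
$$
\{\omega\cdot J,S_l\}=\langle G_l\rangle-G_l,\qquad\langle S_l\rangle=0,
$$
and apply the time-one flow of $\varepsilon^{l+2}S_l$. This replaces $G_l$ by its average, and otherwise changes only orders $l+2$ and higher.

Solvability requires $\mathbf m\cdot\omega\ne0$ for a finite list of nonzero integer vectors $\mathbf m$, independent of $h$. As functions of $\cosh h$, the $\omega_m$ have distinct branch points, so no $\mathbf m\cdot\omega$ vanishes identically. A nonzero algebraic function defined over the algebraic numbers has finitely many zeros, all algebraic. Thus only finitely many $h$ are excluded, and $e^h$ is algebraic for each. By the Hermite–Lindemann theorem, none of these $h>0$ is algebraic.

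Two observations complete the reduction.

First, *the averages do not depend on $u$.* This variable enters only through brackets with $K$. Since $S_0$ is independent of $x$, the only $u$-dependent terms of order at most 4 are $-\varepsilon^3u\cdot\partial_xS_1$ and $-\varepsilon^4u\cdot\partial_xS_2$. Both have zero average. The Hamiltonian of part (a) therefore becomes
$$
K+\varepsilon^{-2}\omega\cdot J+U_0(x)+Z(J)+\sum_{l=1}^4\varepsilon^lU_l(x,J)+O(\varepsilon^5).\tag{A3}
$$
Here $Z$ and the $U_l$ are polynomial in $J$, and the $U_l$ are trigonometric polynomials in $x$. The remainder has order 5, so its vector field is $O(\varepsilon^5)$.

Second, *parts (b) and (c) change only by $O(\varepsilon^5)$.* The generators $S_0,S_1,S_2$ are independent of $I_A$ and $I_B$. Their fields thus leave $\varphi_A,\varphi_B$ fixed and do not depend on $I_A,I_B$, so they commute with (b). The last two transformations are $O(\varepsilon^5)$-close to the identity in $C^1$. Part (c) is $O(\varepsilon^4)$, and all five transformations are $O(\varepsilon^2)$-close to the identity in $C^1$.

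Equation (A3) and parts (b), (c) now give $\dot J=O(\varepsilon^5)$ and $\dot x=p+O(\varepsilon^5)$, where
$$
p=u-\frac{\varepsilon^2\,\omega\cdot J}{2M}\,(1,1).
$$
Also $\dot p=\dot u+O(\varepsilon^6)$. The potential $U_0$ and part (b) produce exactly the functions $F$ and $g$ of Eq. (6). The potentials $U_1,\dots,U_4$ and part (c) produce $F_\mu$ and an $O(\varepsilon)$ term in $\dot\Lambda$. This proves Eq. (7).

The transformations of Section A.2 have Jacobians tending to 1, and the later changes of coordinates have constant Jacobians. The statements about the intensities follow from the explicit coordinates of Section A.3. ∎

## Appendix B: Stability analysis of the phase-locked state

Here we prove Lemma 2.

**The triangle.** For $h>0$ we have $0<\gamma<q\equiv1/r<1$. Hence $\ell_1>\ell_2>\ell_3$, and
$$
\frac{\ell_2}{\ell_1}>\frac{1+q^3}{1+q}\ge\frac34,\qquad
\frac{\ell_3}{\ell_1}>\frac{1+q^5}{1+q}>\frac23 .
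$$
For the last inequality, the minimum of $3q^5-2q+1$ occurs at $q^4=2/15$, where $q<5/8$ and the value is $1-8q/5>0$. Since $(3/4)^2+(2/3)^2>1$, the triangle exists and is acute.

The cosines $d_j=\cos\vartheta_j$ at $x_*$ thus satisfy $0<d_1<d_2<d_3<1$. Moreover $\ell_1\ell_3-\ell_2^2=\gamma(1-r^{-2})^2>0$, so the law of cosines gives $d_2>1/2$. At $h=0$ the formulas extend analytically, with $\gamma=(N-6)/N$ and an equilateral triangle.

**Linear stability.** Put $a=r^{k+1}/M$ and $b=1/M$. The Jacobian of $F$ at $x_*$ is $-2Q$, where
$$
Q=\begin{pmatrix}(a+r^{-1})d_1+rd_2&bd_3-rd_2\\ ad_1-r^{-1}d_2&(r+b)d_3+r^{-1}d_2\end{pmatrix}.
$$
The trace is positive. So is the determinant, since the negative terms in its expansion cancel. Because $k\ge2$, we have $b\le1/2$ and $a\le r^2/(1+r)$. It follows that $Q_{12}<0$ for all $h\ge0$, and that $Q_{21}<0$ whenever $r^3\le1+r$. The latter condition holds strictly for $0\le h\le0.14$.

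Define $h_N$ so that $[0,h_N)$ is the maximal interval on which $(\operatorname{tr}Q)^2>4\det Q$. This inequality follows from $Q_{12}Q_{21}>0$, so $h_N>0.14$. On this interval the equilibrium has two real frequencies $0<\nu_1<\nu_2$.

**Reduction to a twist condition.** Suppose that $\nu_2/\nu_1\notin\{2,3\}$. The reversible Birkhoff normal form [10] then provides analytic complex coordinates $\zeta_1,\zeta_2$ in which $p\to-p$ is complex conjugation and
$$
\dot\zeta_j=i\zeta_j\Big(\nu_j+\sum_lT_{jl}|\zeta_l|^2\Big)+O(|\zeta|^4),
$$
with $T$ real. Put $\zeta_j=\rho\sqrt{\mathcal I_j}\,e^{i\alpha_j}$ with $\mathcal I\in[1,2]^2$, and let $\tau=\rho^2t$. Then
$$
d\alpha/d\tau=\rho^{-2}\nu+T\mathcal I+O(\rho),\qquad d\mathcal I/d\tau=O(\rho).
$$
If $\det T\ne0$, the KAM theorem applies for all small $\rho$ and gives the lemma.

Use the eigenvectors $(Q_{12},\,\nu_j^2/2-Q_{11})$, which never vanish. Then $\nu_2/\nu_1$ and $\det T$ are algebraic functions of $r$ over $\mathbb Q$, meromorphic for $h\in[0,h_N)$. As in Section A.4, it suffices to verify the nonresonance and twist conditions at $h=0$. They can then fail only at finitely many $h$, none of them algebraic.

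**The twist at $h=0$.** Set $x=(\pi/3+X-Y,\ 2\pi/3+X+Y)$ and $\lambda=1+2/k\in(1,2]$. Equation (6) becomes
$$
\ddot X=-2\lambda\cos(\tfrac\pi3-Y)\sin X,\qquad
\ddot Y=2\sin(\tfrac\pi3-Y)\cos X-2\sin(\tfrac\pi3+2Y).
$$
Through third order,
$$
\begin{aligned}
\ddot X&=-\lambda\left[X+\sqrt3\,XY-\tfrac16X(X^2+3Y^2)\right],\\
\ddot Y&=-3Y-\tfrac{\sqrt3}2(X^2-3Y^2)+\tfrac12Y(X^2+3Y^2).
\end{aligned}
$$
The frequency ratio $\sqrt{3/\lambda}$ lies strictly between 1 and 2, so the nonresonance condition holds.

We compute the frequency shifts by the Lindstedt method. The first-order terms $X=\rho_1\cos\alpha_1$ and $Y=\rho_2\cos\alpha_2$ generate the second-order terms
$$
\begin{aligned}
X^{(2)}&=-\frac{\sqrt3\lambda}2\rho_1\rho_2\sum_\pm\frac{\cos(\alpha_1\pm\alpha_2)}{\lambda-(\sqrt\lambda\pm\sqrt3)^2},\\
Y^{(2)}&=-\frac{\sqrt3}4\left[\frac{\rho_1^2}3-\rho_2^2+\frac{\rho_1^2\cos2\alpha_1}{3-4\lambda}+\frac{\rho_2^2\cos2\alpha_2}3\right].
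\end{aligned}
$$
Removing the secular terms at third order gives
$$
\begin{aligned}
\Omega_1^2/\lambda&=1-\frac{3(\lambda-1)\rho_1^2+(3-\lambda)\rho_2^2}{2(4\lambda-3)}+\cdots,\\
\Omega_2^2&=3-\frac{(3-\lambda)\rho_1^2}{2(4\lambda-3)}-3\rho_2^2+\cdots .
\end{aligned}
$$
Up to nonzero rescalings of rows and columns, the coefficients of $\rho_1^2$ and $\rho_2^2$ form the matrix $T$. Therefore $\det T$ is a nonzero multiple of
$$
18(\lambda-1)(4\lambda-3)-(3-\lambda)^2=\frac4{k^2}\,\bigl[71+k(11-k)\bigr].
$$
The integer in brackets is odd for every $k$, so it never vanishes. ∎
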